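\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Critical points and Bernstein--Sato roots]{Critical points on exceptional divisors and roots of Bernstein--Sato polynomials}
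\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local criterion for a divisor of a log resolution to contribute its candidate pole $-\nu/N$, with no integer shift, to a Bernstein--Sato polynomial. It is enough that a certain logarithmic $1$-form on the divisor have one isolated zero. In characteristic zero this produces hyperplanes in the zero loci of Bernstein--Sato ideals, and roots for generic multiplicities. Modulo a prime dividing the denominator of $\nu/N$, it produces roots for an individual polynomial. No positivity of the log canonical class is assumed. As an application, we obtain $n/d$ theorems for homogeneous polynomials under a condition at a single point of the complement, whatever their singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Strong Monodromy Conjecture of Igusa and Denef--Loeser \cite{DL92} predicts that the poles of the local zeta functions of a polynomial $f$ give roots of its Bernstein--Sato polynomial $b_f(s)$. Each divisor of a log resolution supplies a candidate pole $-\nu/N$, where $\nu$ is its log discrepancy and $N$ is the order of $f$ along it. A proof must therefore show that some candidates are roots and that all the others cancel.

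This paper concerns the first task. We show that a candidate is a root as soon as a natural $1$-form on the divisor has an isolated zero, either in characteristic zero or modulo a suitable prime. This falls short of the conjecture: we prove nothing about the cancellation of the remaining candidates, or about multiplicities of roots.

\subsection{The $n/d$ problem for homogeneous polynomials}

The simplest divisor to consider is the one obtained by blowing up the origin. For a form of degree $d$ in $n$ variables, its candidate is $-n/d$. Davis and Yang \cite{DY} proved that this is a root for every essential indecomposable hyperplane arrangement, as conjectured in \cite{BMT}. Our first two theorems allow factors of any degree.

For a tuple $F=(f_1,\dots,f_r)$ of functions on a smooth variety $X$, let $B_F\subset\C[s_1,\dots,s_r]$ be its Bernstein--Sato ideal. It consists of the polynomials $b$ such that, locally on $X$,
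\[
b(\bs s)\,f_1^{s_1}\cdots f_r^{s_r}\in \sD_X[\bs s]\cdot f_1^{s_1+1}\cdots f_r^{s_r+1}.
\]

\begin{thm}\label{thm:intro generic}
Let $f_1,\dots,f_r\in\C[x_1,\dots,x_n]$ be homogeneous of positive degrees $d_1,\dots,d_r$. Suppose that, for some $\bs\lambda\in\C^r$ with $\sum_j d_j\lambda_j=0$, the form $\sum_j\lambda_j\dlog f_j$ has an isolated zero on $\PP^{n-1}\setminus\{f_1\cdots f_r=0\}$. Let $k$ be an integer with $n\le k<n+\sum_jd_j$.
\begin{enumerate}
\item Every element of $B_F$ is divisible by $d_1s_1+\dots+d_rs_r+k$.
\item There is a non-zero homogeneous polynomial $\Delta$ such that $-k/\sum_j a_jd_j$ is a root of the Bernstein--Sato polynomial of $f_1^{a_1}\cdots f_r^{a_r}$ for all $\bs a\in\Z_{>0}^r$ with $\Delta(\bs a)\neq0$.
\end{enumerate}
\end{thm}

For linear $f_j$ and $k=n$, part (1) is due to Wu \cite{Wu} and part (2) to Shi and Zuo \cite{SZ}. In that case \cite{DY} gives more, since it removes the condition $\Delta(\bs a)\ne0$.

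Theorem \ref{thm:intro generic} says nothing about an irreducible polynomial in several variables, because $d\lambda=0$ forces $\lambda=0$. In characteristic $p$ dividing $d$, however, the form $df/f$ itself descends to projective space. Its zeros turn out to control roots in characteristic zero.

\begin{thm}\label{thm:intro mod p}
Let $f\in\Z[x_1,\dots,x_n]$ be homogeneous of degree $d>0$, and let $p$ be a prime dividing $d$. Suppose that
\[
\{\partial_1f=\dots=\partial_nf=0,\ f\neq0\}\subset\PP^{n-1}(\overline{\mathbb F}_p)
\]
has an isolated point. Then $b_f(-k/d)=0$ for every integer $k$ with $n\le k<n+d$ such that $p$ divides the denominator of $k/d$ in lowest terms.
\end{thm}

\subsection{Arbitrary singularities}\label{subsec:general}

Both theorems are instances of statements about arbitrary functions. Let $X$ be a smooth complex variety of dimension $n$, and let $F=(f_1,\dots,f_r)$ be a tuple of non-zero regular functions. Let $\pi\colon Y\to X$ be a projective log resolution of $D=\{f_1\cdots f_r=0\}$ that is an isomorphism away from $D$. For each component $E_i$ of $\pi^{-1}(D)$, put
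\[
\nu_i=\ord_{E_i}(K_{Y/X})+1,\qquad \bs N_i=(\ord_{E_i}f_1,\dots,\ord_{E_i}f_r).
\]
For a non-empty set $I$ of indices, let $E_I^\circ$ be the set of points lying on exactly the components indexed by $I$. If $\bs N_i\cdot\bs\lambda=0$ for all $i\in I$, then
\[
\theta_{\bs\lambda}=\sum_j\lambda_j\,\pi^*\dlog f_j
\]
is regular near $E_I^\circ$, so it restricts to a $1$-form on $E_I^\circ$.

\begin{thm}[Theorems \ref{thm:ideal} and \ref{thm:generic}]\label{thm:intro ideal}
Suppose that $\theta_{\bs\lambda}|_{E_I^\circ}$ has an isolated zero for some such $\bs\lambda$. Then
\[
\{\bs s\in\C^r\mid \nu_i+\bs N_i\cdot\bs s=0\text{ for all }i\in I\}\subset \mathrm{Zero}(B_F).
\]
If moreover $I=\{i\}$ and all entries of $\bs N_i$ are positive, then $-\nu_i/(\bs N_i\cdot\bs a)$ is a root of the Bernstein--Sato polynomial of $f_1^{a_1}\cdots f_r^{a_r}$ for all $\bs a\in\Z_{>0}^r$ outside a hypersurface.
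\end{thm}

The counterpart modulo $p$ is Theorem \ref{thm:mod p}. On an affine stratum, the existence of an isolated zero follows from the Euler characteristic. We then get a numerical criterion, with an explicit condition on the multiplicities.

\begin{thm}[Corollary \ref{cor:affine} and Theorem \ref{thm:explicit}]\label{thm:intro affine}
Let $E_0$ be a component that is contracted to a point of $X$. Suppose that $E_0^\circ$ is affine and that $\chi(E_0^\circ)\neq0$. Let $k$ range over the indices of the other components meeting $E_0$.
\begin{enumerate}
\item If no $\bs N_k$ is proportional to $\bs N_0$, then $\nu_0+\bs N_0\cdot\bs s$ divides every element of $B_F$.
\item Suppose that $X$, $F$ and $\pi$ are defined over a number field. Then there is a constant $p_0$ with the following property. If $\bs a\in\Z_{>0}^r$, and some prime $p>p_0$ divides $\bs N_0\cdot\bs a$ but none of the $\bs N_k\cdot\bs a$, then $-\nu_0/(\bs N_0\cdot\bs a)$ is a root of the Bernstein--Sato polynomial of $f_1^{a_1}\cdots f_r^{a_r}$.
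\end{enumerate}
\end{thm}

\subsection{Residue forms}

The strategy of obtaining a root from a non-exact residue form on an exceptional divisor goes back to Loeser's work on plane curves \cite{Loeser}. Esterov \cite{Esterov} used it on one-dimensional strata to prove the conjecture for poles of order at least $n-1$. Budur, Shi and Zuo \cite{BSZ} proved non-exactness by logarithmic Akizuki--Nakano vanishing, and deduced that every boundary divisor of the log canonical model gives a root. Those divisors satisfy $\nu\le\ord(D_{\mathrm{red}})$. Likewise, the argument of \cite{DY} starts from multiplicities for which the candidate is a log canonical threshold. Our criteria also apply to divisors that violate this inequality; see Example \ref{ex:beyond}.

We prove non-exactness by placing the exponents in a discretely valued field in which they are large. The twisted de Rham complex then reduces to a Koszul complex, and an isolated zero forces its top cohomology to be torsion-free. This degeneration is familiar. It is the algebraic form of stationary phase, used for Euler integrals in \cite{MHT}, and its $p$-adic version is basic to Dwork cohomology (see, e.g., \cite{AS}). Critical points have also been related to the slopes of Bernstein--Sato varieties \cite{Maisonobe,SvdV}. What we add is that the degeneration determines the constant term $\nu$. Moreover, a rational exponent is already large at the primes dividing its denominator, so that no deformation of the exponents is needed.

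\subsection{Outline of the paper}
Section \ref{sec:de rham} contains the facts about twisted de Rham cohomology that we use. In \S\ref{sec:residues}, we pass from the functional equation to residue forms. The criteria in characteristic zero and modulo $p$ are proved in \S\ref{sec:char 0} and \S\ref{sec:char p}. In \S\ref{sec:homogeneous}, we treat homogeneous polynomials and give examples.

\subsection{Notation and conventions}
All varieties, forms and differential operators are algebraic. Vectors are written in bold, with $\bs 1=(1,\dots,1)$ and $|\bs N|=\sum_jN_j$. We abbreviate $f_1^{s_1}\cdots f_r^{s_r}$ to $\bs f^{\bs s}$. A subscript $K$ denotes extension of scalars to a field $K$. On a variety of dimension zero, every point counts as an isolated zero of the unique $1$-form.

\section{Twisted de Rham cohomology}\label{sec:de rham}

In \S\ref{subsec:nonvanishing} we prove the non-exactness lemma on which everything rests. In \S\ref{subsec:spreading} we pass from a generic exponent to a Zariski open set of exponents, and in \S\ref{subsec:zeros} we give a source of isolated zeros.

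\subsection{Non-exactness at an isolated zero}\label{subsec:nonvanishing}

Let $R$ be a discrete valuation ring with uniformiser $\varpi$, residue field $\kappa$ and fraction field $K$.

\begin{lem}\label{lem:main}
Let $\cU$ be a smooth affine $R$-scheme of relative dimension $m$. Let $\theta$ be a closed relative $1$-form on $\cU$, and let $0\ne\hbar\in\varpi R$. Suppose that the reduction of $\theta$ has an isolated zero at a closed point $c\in\cU_\kappa$. If a relative $m$-form $\rho$ on $\cU$ does not vanish at $c$, then
\[
\rho\notin(d+\hbar^{-1}\theta\wedge{})\,\Omega^{m-1}(\cU_K).
\]
\end{lem}

\begin{proof}
Let $A=\cO_{\cU,c}$. Since $\theta$ is closed, $C=(\Omega^\bullet_{A/R},\,\hbar d+\theta\wedge{})$ is a complex, and its terms are torsion-free over $R$. The quotient $C/\varpi C$ is the Koszul complex of the $m$ coefficients $\bar\theta_1,\dots,\bar\theta_m$ of the reduction of $\theta$. The ring $\bar A=A/\varpi A$ is regular local of dimension $m$, and these coefficients generate an ideal primary to its maximal ideal. So they form a regular sequence, and
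\[
H^{m-1}(C/\varpi C)=0,\qquad H^m(C/\varpi C)\cong\bar A/(\bar\theta_1,\dots,\bar\theta_m)\neq0.
\]
The exact sequence $H^{m-1}(C/\varpi C)\to H^m(C)\xrightarrow{\ \varpi\ }H^m(C)$ shows that $H^m(C)$ is torsion-free. The class of $\rho$ in $H^m(C)$ is non-zero, as its image generates $H^m(C/\varpi C)$.

If $\rho$ had a primitive on $\cU_K$, clearing denominators would show that this class is killed by a power of $\varpi$. This is a contradiction.
\end{proof}

\subsection{Varying the exponents}\label{subsec:spreading}

Let $U$ be a smooth affine complex variety of dimension $m$, and let $u_1,\dots,u_r$ be units on $U$. For a field $K\supset\C$ and $\bs\sigma\in K^r$, put
\begin{equation}\label{eq:nabla}
\nabla_{\bs\sigma}=d+\sum_j\sigma_j\dlog u_j\wedge{}.
\end{equation}
The boundedness assumption in the next lemma is needed, because a form that is generically non-exact can become exact along infinitely many parallel hyperplanes.

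\begin{lem}\label{lem:open}
Let $H\subset\C^r$ be an affine subspace and let $\rho\in\Omega^m(U)$. Suppose that $\rho$ is not $\nabla_{\bs\sigma}$-exact over $\C(H)$, where $\bs\sigma$ is the generic point of $H$. Then for every bounded subset $\Sigma\subset H$ there is a non-zero $\delta\in\cO(H)$ such that $\rho$ is not $\nabla_{\bs\sigma}$-exact for any $\bs\sigma\in\Sigma$ with $\delta(\bs\sigma)\ne0$.
\end{lem}

\begin{proof}
Choose a smooth projective compactification $\bar U$ with simple normal crossings boundary $B=\sum_l B_l$. Choose an integer $e$ so large that $\rho$ is a section of $\Omega^m_{\bar U}(\log B)(eB)$, and that
\[
\operatorname{Re}\Big(\sum_j\sigma_j\ord_{B_l}u_j-e\Big)<0\qquad\text{for all $l$ and all $\bs\sigma\in\Sigma$}.
\]
The numbers in brackets are the residues of $\nabla_{\bs\sigma}$ on $\cO(eB)$. A logarithmic de Rham complex with no positive integer residue computes the algebraic de Rham cohomology of the complement \cite[II.3.13, II.6.2]{Deligne}. So for $\bs\sigma\in\Sigma$, the complex
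\[
L_{\bs\sigma}=\big(\Omega^\bullet_{\bar U}(\log B)(eB),\nabla_{\bs\sigma}\big)
\]
has hypercohomology $H^\bullet(\Omega^\bullet(U),\nabla_{\bs\sigma})$.

The complexes $L_{\bs\sigma}$ form a family over $H$. Its \v Cech complex for a finite affine cover of $\bar U$ is a bounded complex of flat $\cO(H)$-modules. Its cohomology modules are finitely generated, since $\bar U$ is projective. After inverting a non-zero element of $\cO(H)$, all of them are free, and then their formation commutes with base change.

The form $\rho$ defines an element of the $m$th cohomology module. This element is non-zero at the generic point, because its restriction to $U$ is non-zero there. It therefore stays non-zero in the fibres over a dense open subset of $H$, and the lemma follows.
\end{proof}

\subsection{Existence of isolated zeros}\label{subsec:zeros}

The following argument is standard in the study of maximum likelihood degrees; cf.\ \cite{Huh}.

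\begin{lem}\label{lem:zeros}
Let $\bar Z$ be a smooth projective variety of dimension $m$ over any field, and let $B$ be a simple normal crossings divisor with affine complement $Z$. Suppose that $\deg c_m(\Omega^1_{\bar Z}(\log B))\neq0$. If $\theta\in H^0(\bar Z,\Omega^1_{\bar Z}(\log B))$ has a non-zero constant residue along each component of $B$, then $\theta$ has an isolated zero in $Z$.
\end{lem}

\begin{proof}
As a section of $\Omega^1_{\bar Z}(\log B)$, the form $\theta$ vanishes at no point of $B$. Its zero locus is thus both projective and affine, hence finite. It is non-empty because the top Chern class is non-zero.
\end{proof}

Over $\C$, the logarithmic Gauss--Bonnet formula gives $\deg c_m(\Omega^1_{\bar Z}(\log B))=(-1)^m\chi(Z)$.

\section{Residues and the functional equation}\label{sec:residues}

In this section we show that a functional equation makes certain residue forms exact. This is an algebraic, local version of the arguments with periods in \cite{Loeser,Esterov}. We set up the notation in \S\ref{subsec:charts} and give the proof in \S\ref{subsec:functional}.

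\subsection{Charts and residue forms}\label{subsec:charts}

Let $X$ and $F$ be as in \S\ref{subsec:general}. We only need a small piece of the resolution.

\begin{defn}\label{defn:chart}
A \emph{chart} consists of the following data:
\begin{enumerate}
\item an affine open subset $X'\subset X$ with \'etale coordinates $x_1,\dots,x_n$, and a function $g\in\cO(X')$;
\item a birational morphism $\pi\colon Y'\to X'$ from a smooth affine variety;
\item \'etale coordinates $(y_i)_{i\in I},z_1,\dots,z_m$ on $Y'$, where $I\neq\emptyset$, such that the subvariety $U=\{y_i=0\text{ for all }i\in I\}$ is non-empty.
\end{enumerate}
We require that, for some units $u_j,v,w$ on $Y'$,
\[
\pi^*f_j=u_j\prod_{i\in I}y_i^{N_{ij}},\qquad
\pi^*dx=v\prod_{i\in I}y_i^{\nu_i}\cdot\frac{dy}{y}\wedge dz,\qquad
\pi^*g=w\prod_{i\in I}y_i^{e_i},
\]
and that $e_i<|\bs N_i|$ for all $i\in I$. Here $dy/y=\bigwedge_{i\in I}dy_i/y_i$. The \emph{residue form} of the chart is the nowhere vanishing form $\rho=(vw)|_U\,dz$ on $U$.
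\end{defn}

Every point of a stratum $E_I^\circ$ of a log resolution lies in a chart with $g=1$, for which $U$ is an open subset of $E_I^\circ$.

Fix a chart, a field $K\supset\C$ and $\bs\sigma\in K^r$. Formula \eqref{eq:nabla} defines a flat connection $\nabla=\nabla_{\bs\sigma}$ without poles on $Y'_K$, and on $U_K$. Write $\Omega^\bullet_{\log}$ for the global forms on $Y'_K$ with logarithmic poles along $\prod_iy_i=0$. The iterated Poincar\'e residue
\[
\Res\colon\Omega^\bullet_{\log}\to\Omega^{\bullet-|I|}(U_K)
\]
commutes with $\nabla$ up to sign.

\begin{lem}\label{lem:poles}
Let $\xi\in\Omega^n_{\log}$. Suppose that $\xi=\nabla\beta$, where $\beta$ has poles of any order along $\prod_iy_i=0$ and is regular elsewhere. Then $\Res\xi$ is $\nabla$-exact on $U_K$.
\end{lem}

\begin{proof}
It suffices to replace $\beta$ by a logarithmic form. Suppose that $\beta\in y^{-\bs k}\Omega^{n-1}_{\log}$, where $\bs k\in\Z_{\ge0}^I$ and $k_i>0$ for some $i$. Put $M=y_i\,y^{-\bs k}\Omega^{n-1}_{\log}$, and let $\iota$ be contraction with $y_i\partial_{y_i}$.

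The operator $\nabla\iota+\iota\nabla$ is the Lie derivative along $y_i\partial_{y_i}$ plus multiplication by a function divisible by $y_i$. Hence
\[
\nabla\iota\beta+\iota\xi\equiv-k_i\beta\pmod M.
\]
The form $\iota\xi$ is logarithmic, so it lies in $M$. Therefore $\beta+k_i^{-1}\nabla\iota\beta$ is a primitive of $\xi$ lying in $M$. We conclude by induction on $|\bs k|$.
\end{proof}

\subsection{From the functional equation to exactness}\label{subsec:functional}

\begin{prop}\label{prop:root}
Suppose that $\bs\sigma\in K^r$ satisfies
\begin{equation}\label{eq:H}
\nu_i+e_i+\bs N_i\cdot\bs\sigma=0\qquad\text{for all }i\in I,
\end{equation}
and that $\rho$ is not $\nabla_{\bs\sigma}$-exact on $U_K$. Then $\bs f^{\bs\sigma}\notin\sD(X'_K)\cdot\bs f^{\bs\sigma+\bs 1}$. In particular, $b(\bs\sigma)=0$ for every $b\in B_F$.
\end{prop}

\begin{proof}
Assume that $\bs f^{\bs\sigma}=P\bs f^{\bs\sigma+\bs1}$. Write $gP=h+\sum_l\partial_{x_l}Q_l$, where $h$ is a regular function and the $Q_l$ are differential operators. Each $Q_l\bs f^{\bs\sigma+\bs1}$ is $\bs f^{\bs\sigma}$ times a function with poles along $D$. So there is an $(n-1)$-form $\eta$ on $X'_K$, with poles along $D$, such that
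\[
(g-hf_1\cdots f_r)\,dx=d\eta+\sum_j\sigma_j\dlog f_j\wedge\eta.
\]
Pull this identity back to $Y'_K$ and multiply it by
\[
\mu=\prod_iy_i^{\bs N_i\cdot\bs\sigma}=\prod_iy_i^{-\nu_i-e_i}.
\]
Since $\sum_j\sigma_j\,\pi^*\dlog f_j=\dlog\mu+\sum_j\sigma_j\dlog u_j$, the result is
\[
\Big(vw-(\pi^*h)\,v\,u_1\cdots u_r\prod_iy_i^{|\bs N_i|-e_i}\Big)\frac{dy}{y}\wedge dz=\nabla_{\bs\sigma}(\mu\,\pi^*\eta).
\]
As $e_i<|\bs N_i|$, the left hand side is logarithmic with residue $\rho$. By Lemma \ref{lem:poles}, $\rho$ is exact, contrary to the hypothesis.

Finally, $X'$ is affine, so every $b\in B_F$ satisfies a functional equation on all of $X'$. Setting $\bs s=\bs\sigma$ in this equation shows that $b(\bs\sigma)=0$.
\end{proof}

\section{Critical points in characteristic zero}\label{sec:char 0}

We now apply Lemma \ref{lem:main} to exponents that tend to infinity in the direction $\bs\lambda$. This gives the statements on Bernstein--Sato ideals in \S\ref{subsec:ideals}, and on generic multiplicities in \S\ref{subsec:generic}.

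\subsection{Bernstein--Sato ideals}\label{subsec:ideals}

Fix a chart, and let $H\subset\C^r$ be the set of solutions of \eqref{eq:H}. If $\bs N_i\cdot\bs\lambda=0$ for all $i\in I$, then $\theta_{\bs\lambda}|_U=\sum_j\lambda_j\dlog u_j|_U$.

\begin{thm}\label{thm:ideal}
Suppose that $H\neq\emptyset$ and that $\theta_{\bs\lambda}|_U$ has an isolated zero for some such $\bs\lambda$. Then $\rho$ is not exact at the generic point of $H$, and $H\subset\mathrm{Zero}(B_F)$.
\end{thm}

\begin{proof}
Let $\kappa=\C(H)$, and let $\bs\tau\in\kappa^r$ be the generic point of $H$. Put
\[
R=\kappa[\hbar]_{(\hbar)},\qquad K=\kappa(\hbar),\qquad\bs\sigma=\bs\tau+\hbar^{-1}\bs\lambda\in H(K).
\]
Evaluation at $\bs\sigma$ is a homomorphism $\cO(H)\to\kappa[\hbar^{-1}]$. It is injective, as one sees by setting $\hbar^{-1}=0$. Thus $\bs\sigma$ lies over the generic point of $H$.

On $\cU=U\times\operatorname{Spec}R$, consider the closed relative form
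\[
\theta=\sum_j(\lambda_j+\hbar\tau_j)\dlog u_j.
\]
Then $\nabla_{\bs\sigma}=d+\hbar^{-1}\theta\wedge{}$, and the reduction of $\theta$ is $\theta_{\bs\lambda}|_U$ with scalars extended to $\kappa$. By Lemma \ref{lem:main}, $\rho$ is not $\nabla_{\bs\sigma}$-exact over $K$. Hence it is not exact at the generic point of $H$. By Proposition \ref{prop:root}, every element of $B_F$ vanishes at that point, and so on all of $H$.
\end{proof}

\begin{cor}\label{cor:affine}
Let $Z$ be a connected component of a stratum $E_I^\circ$ that is contracted to a point of $X$. Suppose that $Z$ is affine with $\chi(Z)\neq0$. Suppose also that $\bs N_k\notin\operatorname{span}\{\bs N_i\mid i\in I\}$ whenever $k\notin I$ and $E_k$ meets the closure $\bar Z$. Then
\[
\{\bs s\mid\nu_i+\bs N_i\cdot\bs s=0\text{ for all }i\in I\}\subset\mathrm{Zero}(B_F).
\]
\end{cor}

\begin{proof}
Choose $\bs\lambda$ with $\bs N_i\cdot\bs\lambda=0$ for $i\in I$, and $\bs N_k\cdot\bs\lambda\neq0$ for all $k$ as in the statement. Then $\theta_{\bs\lambda}$ restricts to a logarithmic form on the smooth projective variety $\bar Z$, with residue $\bs N_k\cdot\bs\lambda$ along $\bar Z\cap E_k$. It has an isolated zero in $Z$ by Lemma \ref{lem:zeros}. Apply Theorem \ref{thm:ideal} to a chart around this zero with $g=1$.
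\end{proof}

\subsection{Generic multiplicities}\label{subsec:generic}

A zero of $B_F$ does not formally give a root of the Bernstein--Sato polynomial of $\bs f^{\bs a}$. We avoid this difficulty by specialising the residue form instead of the ideal.

\begin{thm}\label{thm:generic}
In the situation of Theorem \ref{thm:ideal}, suppose that $I$ has one element, with numerical data $\nu,e,\bs N$, and that all entries of $\bs N$ are positive. Then there is a non-zero homogeneous polynomial $\Delta$ with the following property. If $\bs a\in\Z_{>0}^r$ and $\Delta(\bs a)\ne0$, then
\[
f=\bs f^{\bs a}\qquad\text{and}\qquad\alpha=\frac{\nu+e}{\bs N\cdot\bs a}
\]
satisfy $\sD_Xf^{-\alpha}\neq\sD_Xf^{1-\alpha}$ and $b_f(-\alpha)=0$.
\end{thm}

\begin{proof}
The set $\Sigma=H\cap\R_{\le0}^r$ is bounded, since the entries of $\bs N$ are positive. Let $\delta\in\cO(H)$ be given by Theorem \ref{thm:ideal} and Lemma \ref{lem:open}. The rational map
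\[
\C^r\dashrightarrow H,\qquad \bs a\mapsto\bs\sigma(\bs a)=-\frac{\nu+e}{\bs N\cdot\bs a}\,\bs a
\]
is dominant and homogeneous of degree $0$. So $\Delta(\bs a)=(\bs N\cdot\bs a)^{\deg\delta}\,\delta(\bs\sigma(\bs a))$ is a non-zero homogeneous polynomial.

Let $\bs a\in\Z_{>0}^r$ satisfy $\Delta(\bs a)\neq0$. Then $\bs\sigma(\bs a)\in\Sigma$, so $\rho$ is not exact for
\[
\nabla_{\bs\sigma(\bs a)}=d-\alpha\dlog u\wedge{},\qquad u=\prod_ju_j^{a_j}.
\]
Since $e<|\bs N|\le\bs N\cdot\bs a$, our chart is also a chart for the single function $f$, with unit $u$ and the same residue form. Proposition \ref{prop:root} with $r=1$ gives the result.
\end{proof}

Taking $g=1$ in Theorems \ref{thm:ideal} and \ref{thm:generic} gives Theorem \ref{thm:intro ideal}. Corollary \ref{cor:affine} contains Theorem \ref{thm:intro affine}(1).

\section{Critical points modulo a prime}\label{sec:char p}

In this section the exponent is a fixed rational number, and the valuation is $p$-adic. The general criterion is proved in \S\ref{subsec:criterion} and applied to affine strata in \S\ref{subsec:explicit}.

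\subsection{The criterion}\label{subsec:criterion}

Take $r=1$, and write $f=f_1$, $u=u_1|_U$ and $N_i=N_{i1}$.

\begin{thm}\label{thm:mod p}
Fix a chart in which $\alpha=(\nu_i+e_i)/N_i$ is independent of $i\in I$. Let $R\subset\C$ be a discrete valuation ring whose residue characteristic divides the denominator of $\alpha$. Suppose that:
\begin{enumerate}
\item $U$ has a smooth affine model $\cU$ over $R$, to which $u$ descends as a unit and $\rho$ as a nowhere vanishing relative form;
\item the restriction of $u$ to the special fibre has an isolated critical point.
\end{enumerate}
Then $\sD_Xf^{-\alpha}\ne\sD_Xf^{1-\alpha}$ and $b_f(-\alpha)=0$.
\end{thm}

\begin{proof}
The number $\hbar=-1/\alpha$ lies in the maximal ideal of $R$. With $\theta=\dlog u$, we have $\nabla_{-\alpha}=d+\hbar^{-1}\theta\wedge{}$. By Lemma \ref{lem:main}, $\rho$ is not $\nabla_{-\alpha}$-exact over the fraction field of $R$. Cokernels commute with extension of the ground field, so $\rho$ is not exact over $\C$ either. Now apply Proposition \ref{prop:root}.
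\end{proof}

Only $U$ is required to have good reduction, and $U$ may be shrunk around the critical point. Nothing is assumed about the reduction of the rest of the resolution.

\subsection{Explicit multiplicities}\label{subsec:explicit}

Return to a tuple $F$ and a log resolution $\pi$.

\begin{thm}\label{thm:explicit}
Suppose that $X$, $F$ and $\pi$ are defined over a number field. Let $E_0$ be contracted to a point, with $E_0^\circ$ affine and $\chi(E_0^\circ)\ne0$. Then there is a constant $p_0$ such that
\[
b_{\bs f^{\bs a}}\Big(-\frac{\nu_0}{\bs N_0\cdot\bs a}\Big)=0
\]
whenever $\bs a\in\Z_{>0}^r$ and some prime $p>p_0$ divides $\bs N_0\cdot\bs a$, but divides $\bs N_k\cdot\bs a$ for no other component $E_k$ meeting $E_0$.
\end{thm}

\begin{proof}
Put $B=E_0\setminus E_0^\circ$. Cover $E_0$ by finitely many affine open subsets of $Y$, on each of which every $\pi^*f_j$ is a unit times a monomial in local equations $y_0,y_k$ of the components. Include among them a family of charts, with $I=\{0\}$ and $g=1$, that covers $E_0^\circ$.

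All these data are defined over a number field $L$. After inverting finitely many rational primes, they extend over its ring of integers in such a way that:
\begin{itemize}
\item $E_0$ is smooth and projective, $B$ has relative simple normal crossings, and $E_0^\circ$ is affine;
\item the chosen open sets still cover $E_0$, and the charts still cover $E_0^\circ$;
\item the units above, the ratios of local equations on overlaps, and the residue forms of the charts vanish nowhere.
\end{itemize}
Let $p_0$ be larger than $\nu_0$ and than all the inverted primes. None of these choices depends on $\bs a$.

Take $\bs a$ and $p$ as in the statement, and let $R$ be the local ring of $L$ at a prime above $p$. On each of our open sets, consider the form
\[
\dlog\big((\pi^*\bs f^{\bs a}/y_0^{\bs N_0\cdot\bs a})|_{E_0}\big).
\]
On an overlap, two of these differ by $\bs N_0\cdot\bs a$ times the logarithmic differential of a unit. Since $p$ divides $\bs N_0\cdot\bs a$, their reductions glue to a logarithmic form $\bar\theta$ on the special fibre of $E_0$. Its residue along $E_0\cap E_k$ is $\bs N_k\cdot\bs a$, which is non-zero modulo $p$.

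Chern numbers are constant in smooth projective families. So the top Chern number of $\Omega^1(\log B)$ on the special fibre is $\pm\chi(E_0^\circ)\ne0$. By Lemma \ref{lem:zeros}, $\bar\theta$ has an isolated zero, which lies in one of the charts. As $p>\nu_0$, the prime $p$ divides the denominator of $\nu_0/(\bs N_0\cdot\bs a)$. Theorem \ref{thm:mod p} now applies to that chart.
\end{proof}

\section{Homogeneous polynomials}\label{sec:homogeneous}

We deduce the two $n/d$ theorems in \S\ref{subsec:n/d}. In \S\ref{subsec:examples} we illustrate their range, and show that a residue form can be exact even when the cohomology group containing its class is non-zero.

\subsection{The $n/d$ theorems}\label{subsec:n/d}

Let $f_1,\dots,f_r$ be homogeneous of positive degrees $d_1,\dots,d_r$, and let $n\le k<n+\sum_jd_j$. Put
\[
u_j=f_j(z_1,\dots,z_{n-1},1),\qquad U=\{u_1\cdots u_r\neq0\}\subset\mathbb A^{n-1}.
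\]
The morphism
\begin{equation}\label{eq:blowup}
Y'=\mathbb A^1\times U\to\mathbb A^n,\qquad (y,z)\mapsto(yz_1,\dots,yz_{n-1},y),
\end{equation}
together with $g=x_n^{k-n}$, is a chart. Its data are
\[
\nu=n,\qquad e=k-n,\qquad\bs N=(d_1,\dots,d_r),\qquad\rho=\pm dz.
\]

\begin{proof}[Proof of Theorem \ref{thm:intro generic}]
After permuting the variables, we may assume that $x_n\neq0$ at the isolated zero. The given form restricts to $\sum_j\lambda_j\dlog u_j$ on $U$. Parts (1) and (2) are then Theorems \ref{thm:ideal} and \ref{thm:generic} for the chart \eqref{eq:blowup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro mod p}]
Again we may assume that $x_n\ne0$ at the isolated point. The chart \eqref{eq:blowup} is defined over $R=\Z_{(p)}$, and it satisfies condition (1) of Theorem \ref{thm:mod p} with $\alpha=k/d$. Since $p$ divides $d$, Euler's identity reads $\sum_ix_i\partial_if=0$ in characteristic $p$. So where $x_n\neq0$, the vanishing of $\partial_1f,\dots,\partial_{n-1}f$ implies that of $\partial_nf$. The given point is therefore an isolated critical point of $f(z,1)$ modulo $p$, which is condition (2).
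\end{proof}

\subsection{Examples}\label{subsec:examples}

\begin{example}\label{ex:beyond}
Write $x'=(x_1,\dots,x_{n-1})$. Let $q(x')$ be a non-degenerate quadratic form, and put
\[
f=x_n^d+x_n^{d-2}q(x')+h,
\]
where $h$ is any form of degree $d$ in the ideal $(x')^3$. Then $f(z,1)$ has a non-degenerate critical point at $z=0$.

If $f'=x_n^{d'}+h'$ is another form with $h'\in(x')^3$, then Theorem \ref{thm:intro generic} applies to $(f,f')$ with $\bs\lambda=(d',-d)$. If $q$ and $h$ have integer coefficients, and some odd prime factor $p$ of $d$ does not divide the discriminant of $q$, then Theorem \ref{thm:intro mod p} applies to $f$.

When $n>d+d'$ in the first case, or $n>d$ in the second, the exceptional divisor over the origin has $\nu>\ord(D_{\mathrm{red}})$. It therefore does not appear on the log canonical model \cite{BSZ}, and it computes the log canonical threshold for no choice of multiplicities.
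\end{example}

For an individual polynomial, our method needs a prime in the denominator of the exponents. The last example shows what can happen for a single-valued form. The volume form below has poles along the whole boundary and the top cohomology group is non-zero, yet the form is exact.

\begin{example}
Let $W=\operatorname{Sym}^4\C^2$, with its $\mathrm{SL}_2$-invariant symmetric form $\langle\,,\rangle$. Each non-zero $\xi\in\mathfrak{sl}_2$ gives a skew form $\langle\xi\,\cdot,\cdot\rangle$ of rank $4$. Let $A_2,A_0,A_{-2}$ be a basis of this space of skew forms, indexed by weight. We regard these as linear functions on the affine cone $C$ over $\mathrm{Gr}(2,W)$. No non-zero linear combination of them has a $2$-plane in its kernel. Hence
\[
V=\{A_2=A_0=0\}\qquad\text{and}\qquad V'=\{A_2=A_0=A_{-2}=0\}
\]
are smooth subvarieties of the Grassmannian, of dimensions $4$ and $3$. They are the quintic del Pezzo manifolds of these dimensions.

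Let $U=V\setminus V'$. By the Lefschetz hyperplane theorem, $\dim H^4(V)\ge2$ and $\dim H^2(V')=1$. So the Gysin sequence gives $H^4(U)\ne0$.

The smooth locus of $C$ has an $\mathrm{SL}(W)$-invariant volume form $\Omega$, of weight $5$ under dilations. Identify $U$ with $\{A_2=A_0=0,\ A_{-2}=1\}\subset C$. Then
\[
\rho=\Omega/(dA_2\wedge dA_0\wedge dA_{-2})
\]
is a nowhere vanishing form on $U$, with a pole of order $3$ along $V'$. Combine the maximal torus of $\mathrm{SL}_2$ with the square of the dilation action. The resulting $\C^\times$-action gives $A_2,A_0,A_{-2},\Omega$ the weights $4,2,0,10$. It thus preserves $U$ and acts on $\rho$ with weight $4$. If $\zeta$ is its generating vector field, Cartan's formula gives $\rho=\frac14\,d(\iota_\zeta\rho)$.
\end{example}

\end{document}
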